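\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Curvature flow with Neumann boundary condition]
{A direct proof of convergence for general curvature flow with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of L. Xiao's theorem on long time existence and convergence for curvature flows of convex graphs with a forcing term and a Neumann boundary condition. A fixed barrier controls the normal derivative. Convexity then gives a modulus of continuity for the gradient, and one maximum principle bounds the whole Hessian. An elementary inequality, obtained by reflecting one tangent plane onto another, replaces the evolution equations of the hypersurface.
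\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with outer unit normal $\nu$. We are concerned with convex graphs $\Sigma(t)=\{(x,u(x,t)):x\in\Omega\}$ that move by
\begin{equation}\label{flow}
\left\{\begin{aligned}
\dot u&=w\big(f(\kappa[\Sigma(t)])-\Phi(x,u)\big)&&\text{in }\Omega\times[0,T),\\
u_\nu&=\vp(x,u)&&\text{on }\pO\times[0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\kappa$ is the vector of principal curvatures and $w=w(Du)=\sqrt{1+|Du|^2}$.

The curvature function $f$ is smooth and symmetric in the positive cone $\Gamma_n^+\subset\R^n$ and continuous on its closure. As in \cite{X}, we require that
\begin{gather}
f_i>0\text{ in }\Gamma^+_n,\qquad f\text{ is concave and homogeneous of degree one},\label{f1}\\
f>0\text{ in }\Gamma_n^+,\qquad f=0\text{ on }\partial\Gamma_n^+,\qquad f(1,\dots,1)=1,\label{f2}
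\end{gather}
and that, locally uniformly in $\lambda\in\Gamma_n^+$,
\begin{equation}\label{f3}
f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\to\infty\quad\text{as }R\to\infty.
\end{equation}

For $q\in\R^n$ let $g(q)=I+q\otimes q$, so that $g(Du)$ is the metric of the graph. For a positive definite matrix $Y$ put
\[
G(Y,q)=f\big(\text{eigenvalues of $Y$ with respect to $g(q)$}\big).
\]
The function $G$ is smooth. In $Y$ it is concave and homogeneous of degree one, with positive definite derivative; see \cite{CNS}. The equation in \eqref{flow} becomes
\begin{equation}\label{eq}
\dot u=G(D^2u,Du)-w(Du)\Phi(x,u).
\end{equation}
Our purpose is to prove the main theorem of \cite{X}. As in that paper, a domain is called strictly convex if its boundary has positive principal curvatures.

\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{f3}, and let $\Omega$ be smooth, bounded and strictly convex. Suppose that $\Phi,\vp\in C^\infty(\bO\times\R)$ satisfy
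\[
\Phi>0,\qquad\Phi_z\ge0,\qquad\vp_z\le c_\vp<0,
\]
and that $u_0\in C^\infty(\bO)$ is a convex function, with graph $\Sigma_0$, such that
\begin{equation}\label{init}
(u_0)_\nu=\vp(x,u_0)\ \text{ on }\pO,\qquad f(\kappa[\Sigma_0])\ge\Phi(x,u_0)\ \text{ in }\Omega.
\end{equation}
Then \eqref{flow} has a solution $u\in C^\infty(\bO\times(0,\infty))$ that belongs to $C^{2+\alpha,1+\alpha/2}(\bO\times[0,t])$ for every $t>0$. As $t\to\infty$, $u(\cdot,t)$ converges in $C^\infty(\bO)$ to a function $u^\infty$, with graph $\Sigma^\infty$, such that
\begin{equation}\label{stat}
f(\kappa[\Sigma^\infty])=\Phi(x,u^\infty)\ \text{ in }\Omega,\qquad u^\infty_\nu=\vp(x,u^\infty)\ \text{ on }\pO.
\end{equation}
\end{theorem}

\begin{remark}\label{standard}
We quote two facts from the uniformly parabolic theory. Both are also used in \cite{X}.

(a) If $u_0$ is smooth, $D^2u_0>0$ on $\bO$, and $u_0$ satisfies the boundary condition, then \eqref{flow} has a unique $C^{2+\alpha,1+\alpha/2}$ solution with $D^2u>0$ for a short time. Such solutions are smooth for $t>0$. This follows from linear Schauder theory \cite[Chapter IV, Theorem 5.3]{LSU} and the implicit function theorem.

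(b) Let $u$ be a smooth solution of $\dot u=H(D^2u,Du,u,x)$, $u_\nu=\vp(x,u)$ on $\bO\times(0,T)$, $T\le\infty$. Suppose that $(D^2u,Du,u,x)$ stays in a compact convex set near which $H$ is smooth, and is uniformly elliptic and concave in its first argument. Then each derivative of $u$ is bounded on $\bO\times[t_0,T)$ for every $t_0>0$. This is the Evans--Krylov estimate for oblique problems \cite[Chapter XIV]{L}, followed by Schauder estimates.
\end{remark}

By \eqref{f2} and \eqref{init} we have $D^2u_0>0$ on $\bO$. From now on $u$ is the solution given by (a), and $[0,T)$, $T\le\infty$, is the maximal interval on which it exists with $D^2u>0$. The positive constants $c,C$ never depend on $t\in[0,T)$.

The Neumann problem was solved for Monge--Amp\`ere equations by Lions, Trudinger and Urbas \cite{LTU} and for $k$-Hessian equations by Ma and Qiu \cite{MQ}; see also \cite{JT,Ly}. Urbas \cite{U} studied oblique problems for curvature equations in two dimensions, Schn\"urer and Smoczyk \cite{SS} treated Gauss curvature flows, and Qiu \cite{Q} recently treated the scalar curvature equation in three dimensions.

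The only earlier argument for Theorem \ref{main} that we know is Xiao's. It reduces the curvature bound to the boundary by the evolution equations of $\Sigma(t)$ and Simons' identity. It then reduces the boundary bound to $M=\max_{\pO}u_{\nu\nu}$ by a case analysis, and estimates $M$ with a barrier that itself depends on $M$. We need neither reduction. We bound $u_{\nu\nu}$ first, in a few lines and with a fixed barrier, and then estimate all second derivatives with one Euclidean test function. The dependence of $G$ on the gradient is handled by the elementary inequality \eqref{key}.

One step of our proof, Lemma \ref{modulus}, has no counterpart in \cite{X}. It lets us avoid a passage there that we could not justify. In Section 4.2 of the arXiv version, a corrected second derivative $u_{\xi\xi}+O(1)$ is taken to attain its maximum on $\pO$, and the sign of its normal derivative is then used. The interior estimate invoked for this concerns a weighted principal curvature, which is only comparable to that function, and so it does not locate the maximum. Qiu \cite{Q} also observes that the reduction of \cite{LTU} does not apply directly to curvature equations.

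Several of our tools are borrowed. Sections \ref{speed} and \ref{low} follow \cite{LTU,SS,X}. The barrier argument for $u_\nu-\vp$ and the correction term $B$ in Theorem \ref{hessian} come from \cite{LTU}, and the function $d-Nd^2$ is the one used in \cite{MQ,X}. Tangent planes are compared by reflection in \cite{ALM}, and the variation of the null vector in \eqref{third} is from \cite{A}. Three-point maximum principles go back to \cite{K,IL} and were recently used for interior estimates in \cite{HLT}. Using continuity of the gradient to bound the Hessian is familiar for uniformly elliptic equations \cite{LT}; Lyu \cite{Ly} does this for $k$-Hessian equations, by means of averages along segments.

Sections \ref{speed} and \ref{low} bound $\dot u$, $u$ and $Du$. Section \ref{second} bounds $D^2u$, and Section \ref{conv} completes the proof.

\section{Speed estimate}\label{speed}

At a given point we write $X=D^2u$ and $p=Du$, and set
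\[
a^{ij}=\frac{\partial G}{\partial Y_{ij}}(X,p),\qquad b=G_q(X,p)-\Phi\,Dw(p),\qquad L=\partial_t-a^{ij}\partial_{ij}-b\cdot D.
\]

\begin{lemma}\label{udot}
We have $0\le\dot u\le\max_{\bO}\dot u(\cdot,0)$.
\end{lemma}

\begin{proof}
For $t>0$ we have $L\dot u=-w\Phi_z\dot u$ in $\Omega$ and $\dot u_\nu=\vp_z\dot u$ on $\pO$. Let $\ep>0$ and $T'<T$. Since $\Phi_z\ge0>\vp_z$, a positive maximum or a negative minimum of $e^{-\ep t}\dot u$ on $\bO\times[0,T']$ can occur only at $t=0$. There $\dot u\ge0$ by \eqref{init}. Now let $\ep\to0$.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{low}

\begin{lemma}\label{c1}
We have $|u|+|Du|\le C$, $\Phi(x,u)\ge c$, and $c\le G(D^2u,Du)\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{udot} gives $u\ge u_0$. The convex function $u(\cdot,t)$ attains its maximum on $\pO$, and there $\vp(x,u)=u_\nu\ge0$. As $\vp_z\le c_\vp<0$, this bounds $u$ from above.

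Choose $R>0$ such that $B_R(x-R\nu)\subset\Omega$ for all $x\in\pO$. For such $x$ and a unit vector $e$, convexity gives
\[
u(x-R\nu+Re)\ge u(x)-R\vp(x,u)+Ru_e(x).
\]
So $u_e\le C$ on $\pO$, and also in $\Omega$, because $u_e$ increases in the direction $e$. The remaining bounds follow from $\Phi>0$ and $G=\dot u+w\Phi$.
\end{proof}

\section{$C^2$ estimates}\label{second}

We use the notation $a:Y=a^{ij}Y_{ij}$, $\langle\zeta,\zeta'\rangle_a=a^{ij}\zeta_i\zeta'_j$, $|\zeta|_a^2=\langle\zeta,\zeta\rangle_a$, and
\[
\cT=\tr a,\qquad E^2=\sum_k|Du_k|_a^2=\tr(XaX).
\]
Concavity and homogeneity give, for $Y>0$,
\begin{equation}\label{conc}
G(Y,p)\le a:Y,\qquad G(X,p)=a:X.
\end{equation}
For $q,q'$ in a bounded set we have $g(q)\le(1+C|q-q'|)g(q')$. Hence, by monotonicity and homogeneity,
\begin{equation}\label{metric}
G(Y,q')\le(1+C|q-q'|)\,G(Y,q).
\end{equation}
The next lemma extends \eqref{conc} to two different gradients.

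\begin{lemma}\label{reflect}
There is a smooth map $v:\R^n\times\R^n\to\R^n$ such that, with $v=v(p,q)$,
\begin{equation}\label{key}
G(Y,q)\le a:Y+2\langle q-p,Yv\rangle_a+|q-p|_a^2\;v\cdot Yv
\end{equation}
for all $Y>0$ and $q\in\R^n$. Equality holds at $(Y,q)=(X,p)$.
\end{lemma}

\begin{proof}
Let $\n(p)=(-p,1)/w(p)$ and $\mathbf s=\n(p)+\n(q)=(\mathbf s',s_{n+1})\neq0$. Reflection in $\mathbf s^\perp$ sends $\n(p)$ to $-\n(q)$. So it maps the plane $\{(\sigma,p\cdot\sigma)\}$ isometrically onto the plane $\{(\sigma,q\cdot\sigma)\}$. Since $(\sigma,p\cdot\sigma)\cdot\mathbf s=-(q-p)\cdot\sigma/w(q)$, it acts on the first $n$ coordinates by
\[
S\sigma=\sigma+\big((q-p)\cdot\sigma\big)v,\qquad v=\frac{2\mathbf s'}{w(q)|\mathbf s|^2}.
\]
Thus $S^Tg(q)S=g(p)$, and \eqref{conc} gives $G(Y,q)=G(S^TYS,p)\le a:S^TYS$. This is \eqref{key}.
\end{proof}

\begin{lemma}\label{bounds}
We have $\cT\ge c$ and $|aX|+|b|+|Lu|+|Lu_k|\le C$. If $\psi(x,z,p)$ is a fixed smooth function, affine in $p$, then $|L[\psi(x,u,Du)]|\le C\cT$.
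\end{lemma}

\begin{proof}
By \eqref{conc}, $\cT\ge G(I,p)\ge c$. In a $g(p)$-orthonormal basis in which $X$ is diagonal with entries $\lambda_i$, the matrix $aX$ is diagonal with entries $f_i\lambda_i>0$. Their sum is $G\le C$, so $|aX|\le C$. The two sides of \eqref{key} have the same first derivatives at $(X,p)$, which gives
\begin{equation}\label{Gq}
G_q(X,p)=2aXv(p,p).
\end{equation}
This bounds $b$, and hence $Lu=\dot u-G-b\cdot Du$. Differentiating \eqref{eq} gives $Lu_k=-w(\Phi_{x_k}+\Phi_zu_k)$. The last claim follows from the chain rule: as $\psi_{pp}=0$, the terms with second derivatives of $\psi$ are bounded by $C(\cT+|aX|)$.
\end{proof}

\subsection{Normal derivatives at the boundary}

Let $d$ be the distance to $\pO$. Extend $\nu$ smoothly to $\bO$ so that $\nu=-Dd$ near $\pO$, where then $D\nu\ge0$. Put
\[
P=Du\cdot\nu-\vp(x,u).
\]

\begin{lemma}\label{normal}
We have $|P|\le Cd$. Consequently, for $x\in\pO$ and $y\in\bO$,
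\begin{equation}\label{lip}
|(Du(y)-Du(x))\cdot\nu(x)|\le C|y-x|,\qquad |D^2u(x)\,\nu(x)|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $2k>0$ be a lower bound for the principal curvatures of $\pO$. Consider $\chi=d-Nd^2$ in a thin collar $\{d\le\mu\}$, with $N\ge k$ and $4N\mu\le1$. There $\chi\ge d/2$ and $|D\chi|\le1$. One eigenvalue of $-D^2\chi$ is $2N$, and the others are at least $k$. So $a:(-D^2\chi)$ is at least $k\cT$. By \eqref{conc} and \eqref{metric} it is also at least $cf(k,\dots,k,2N)$. By \eqref{f3} we may fix $N$, and then $\mu$, so that
\[
L\chi\ge\tfrac k2\cT+\tfrac c2f(k,\dots,k,2N)-|b|\ge\tfrac k2\cT.
\]
Since $|LP|\le C\cT$, we have $L(A\chi\pm P)>0$ for large $A$. Moreover $P=0$ on $\pO$, $P$ is bounded, and $|P(\cdot,0)|\le Cd$ by \eqref{init}. So for large $A$ we have $A\chi\pm P\ge0$ on the parabolic boundary of the collar, and hence inside it. This proves $|P|\le Cd$.

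The first inequality in \eqref{lip} follows from $d(y)\le|y-x|$ and Lemma \ref{c1}. The second follows by letting $y\to x$.
\end{proof}

\subsection{Continuity of the gradient}

We show next that no crease forms. The reason is that the forcing term $w\Phi$ is strictly convex in the gradient.

\begin{lemma}\label{modulus}
The function
\[
m(s)=\sup\{|Du(y,t)-Du(y',t)|:\ y,y'\in\bO,\ |y-y'|\le s,\ 0\le t<T\}
\]
tends to zero as $s\to0$.
\end{lemma}

\begin{proof}
Suppose that $\delta=m(0+)>0$. For small $\ep>0$ choose $0<r\le\ep^4$ with $m(\sqrt r)\le\delta+\ep^4$. In this proof constants may depend on $\delta$, and $o(\cdot)$ refers to $\ep\to0$. For a chord with endpoints $x\pm h\in\bO$ and for $0\le s\le1$ set, at time $t$,
\[
U(s)=u(x+sh)+u(x-sh)-2u(x),\qquad J(s)=Du(x+sh)-Du(x-sh).
\]
Consider
\[
\Xi(x,h,t)=U(1)+\ep^{-2}\int_0^{\ep^3}U(s)\,ds-\frac{|h|^2}{2r}.
\]
The middle term lies between $0$ and $C\ep^4|h|$. Its role is to produce \eqref{zeta} below.

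\emph{Step 1: the maximizing chord.} Choose $y,y'$ and a time $t_1$ with $|y-y'|\le r^2$ and $|Du(y)-Du(y')|\ge\delta-r$. Let $h=r(Du(y)-Du(y'))$. There is a point $x$ with $|x-y|\le Cr^2$ and $x\pm h\in\bO$. Indeed, if $d(y)\ge|h|$, take $x=y$. Otherwise \eqref{lip} gives $h\cdot\nu(y)=O(r^2)$, and $x=y-Cr^2\nu(y)$ will do. The supporting planes of $u$ at $y$ and $y'$ show that $U(1)\ge|h|^2/r-Cr^2$ for this chord. Therefore
\[
\max_{t\le t_1}\Xi\ge r(\delta^2/2-C\ep^4).
\]

From now on let $(x,h,t)$ attain this maximum. Then $0<|h|\le Cr$, and $t>0$ because $u_0$ is smooth. Put $\xi=h/|h|$ and $\ell=|h|/r$. We have $|J(s)|\le\delta+\ep^4$. The function $J(s)\cdot\xi$ is nonnegative and increasing, and its mean over $[0,1]$ is $j=U(1)/|h|$. The lower bound for $\Xi$ gives
\[
\delta^2-C\ep^4\le2\ell j-\ell^2=j^2-(\ell-j)^2.
\]
Hence $\ell\to\delta$ and
\[
\delta-C\ep^4\le j\le\ep^3J(\ep^3)\cdot\xi+(1-\ep^3)(\delta+\ep^4).
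\]
So $J(1)\cdot\xi\ge J(\ep^3)\cdot\xi\ge\delta-C\ep$, and we conclude that
\begin{equation}\label{crease}
J(1)=\delta\xi+o(1),\qquad \zeta:=J(\ep^3)=\delta\xi+o(1),\qquad U(1)=r\delta^2+o(r).
\end{equation}

\emph{Step 2: the chord does not meet $\pO$.} Suppose, say, that $x+h\in\pO$. By \eqref{lip} and \eqref{crease}, $\xi\cdot\nu(x+h)=o(1)$. So $d=o(r)$ on the chord, and $P=o(r)$ there by Lemma \ref{normal}. Let $e=\nu(x)$. For $|s|\le1$ it follows that
\[
u_e(x+sh)=\vp\big(x+sh,u(x+sh)\big)-s\,Du(x+sh)\cdot D\nu(x)h+o(r).
\]
The derivative of $U(s)$ with respect to $x$ in the direction $e$ is therefore
\[
\partial_eU(s)=\vp_zU(s)-sJ(s)\cdot D\nu(x)h+o(r).
\]
This is $O(r)$ for all $s$. For $s=1$ it is at most $c_\vp\delta^2r+o(r)$, by \eqref{crease} and $D\nu\ge0$. Thus $\partial_e\Xi<0$. A small translation in the direction $-e$ keeps the chord in $\bO$ and increases $\Xi$, which is impossible.

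\emph{Step 3: an interior chord.} Let $p,X,a$ be taken at $x$, and let $p_\pm,Y_\pm$ be the gradient and Hessian of $u$ at $x\pm h$. From $D_x\Xi=0$ we get $p_++p_--2p=O(\ep)$. So $p_\pm=p\pm\zeta/2+o(1)$ by \eqref{crease}. The conditions $D_h^2\Xi\le0$ and $D_x^2\Xi\le0$ give
\begin{equation}\label{matrices}
Y_\pm\le I/r,\qquad Y_++Y_-+\ep^{-2}Z\le2(1+\ep)X,
\end{equation}
where $Z=\int_{-\ep^3}^{\ep^3}D^2u(x+sh)\,ds>0$. In particular $a:Y_\pm\le C$ and $a:Z\le C\ep^2$. Since $\zeta=Zh$, the Cauchy--Schwarz inequality gives $\zeta\otimes\zeta\le(\zeta\cdot h)Z$. Hence
\begin{equation}\label{zeta}
|\zeta|_a^2\le Cr\ep^2.
\end{equation}
In the same way $|Y_\pm v|_a^2\le(v\cdot Y_\pm v)\,a:Y_\pm\le C/r$ for bounded $v$. Now \eqref{key} yields $G(Y_\pm,p\pm\zeta/2)\le a:Y_\pm+C\ep$. By \eqref{metric} and \eqref{matrices},
\[
G(Y_+,p_+)+G(Y_-,p_-)\le2G(X,p)+o(1).
\]
Finally $\partial_t\Xi\ge0$ and $\dot u$ is bounded, so \eqref{eq} gives
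\begin{align*}
-C\ep&\le\dot u(x+h)+\dot u(x-h)-2\dot u(x)\\
&\le o(1)-\Phi(x,u)\big[w(p+\tfrac\delta2\xi)+w(p-\tfrac\delta2\xi)-2w(p)\big]\le o(1)-c\delta^2.
\end{align*}
This is false for small $\ep$.
\end{proof}

\subsection{Global $C^2$ estimate}

Lemma \ref{modulus} provides a weight that absorbs any given multiple of $E^2$ and hardly affects the boundary condition. Below, $C_\eta$ may depend on $\eta$ and on the function $m$, while $c$ and $C$ depend on neither.

\begin{lemma}\label{weight}
For each small $\eta>0$ there is a continuous function $\rho$ on $\bO\times[0,T)$, smooth for $t>0$, such that $0\le\rho\le C\eta$, $|\rho_\nu|\le C\eta$ on $\pO$, and
\[
L\rho+|D\rho|_a^2\le C_\eta-\eta^{-1}E^2-\eta\cT.
\]
\end{lemma}

\begin{proof}
For $y\in\Omega$ and $0<\tau<1$ let $x'=x+\tau(y-x)$ and
\[
\omega_y(x,t)=\frac{u(x',t)-u(x,t)}{\tau}-Du(x,t)\cdot(y-x).
\]
Then $0\le\omega_y\le Cm(C\tau)$. The function $u(x',t)$ is convex in $x$ and has bounded first derivatives, so $L[u(x',t)]\le C$. Also
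\[
L[Du\cdot(y-x)]=(y-x)\cdot L(Du)+b\cdot Du+2a:X.
\]
Lemma \ref{bounds} thus gives $L\omega_y\le C/\tau$. Next,
\[
D\omega_y=\frac{1-\tau}{\tau}\big(Du(x')-Du(x)\big)-X(y-x).
\]
By \eqref{lip}, $|\partial_\nu\omega_y|\le C$ on $\pO$. Since $|aX|\le C$, expanding the square gives $|D\omega_y|_a^2\ge|X(y-x)|_a^2-C/\tau$. As $\int_\Omega(y-x)\otimes(y-x)\,dy\ge c_0I$ for some $c_0=c_0(\Omega)>0$, we obtain
\[
Q:=\int_\Omega|D\omega_y|_a^2\,dy\ge c_0E^2-C/\tau.
\]
Let $K=1/(c_0\eta)$, and use Lemma \ref{modulus} to fix $\tau$ with $K\omega_y\le\eta$ for all $y$. The function
\[
\rho=\eta|x|^2+K\int_\Omega\omega_y^2\,dy
\]
has the first two properties, and
\[
L\rho\le C_\eta-2\eta\cT-2KQ,\qquad|D\rho|_a^2\le C\eta^2(\cT+Q).
\]
For small $\eta$ the sum is at most $C_\eta-\eta\cT-KQ$, which gives the third.
\end{proof}

\begin{theorem}\label{hessian}
The Hessian $D^2u$ is bounded on $\bO\times[0,T)$.
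\end{theorem}

\begin{proof}
Write $DP=D^2u\,\nu-\beta$, where $\beta_i=\vp_{x_i}+\vp_zu_i-u_kD_i\nu^k$, and let $B=\beta\otimes\nu+\nu\otimes\beta$. The entries of $B$ are smooth functions of $(x,u,Du)$, affine in $Du$. By Lemma \ref{bounds} and \eqref{lip},
\begin{equation}\label{B}
|B|\le C,\quad|LB|\le C\cT,\quad|DB_{ij}|_a^2\le C(E^2+\cT),\quad|\partial_\nu B|\le C\text{ on }\pO.
\end{equation}
Take $\rho$ from Lemma \ref{weight}, with $\eta$ so small that $\rho\le1/2$. Fix $T'<T$, and let $\Lambda$ be the least number such that
\[
V:=D^2u-B-\Lambda(1-\rho)I\le0\quad\text{on }\bO\times[0,T'].
\]
Then $V\xi=0$ at some point $(x,t)$ for some unit vector $\xi$. It suffices to bound $\Lambda$ independently of $T'$, so we may assume that $\Lambda$ is large. Then $t>0$, and at $(x,t)$
\begin{equation}\label{eigen}
0<X\le2\Lambda I,\qquad V\ge-2\Lambda I,\qquad X\xi=\Lambda(1-\rho)\xi+O(1).
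\end{equation}

\emph{Case 1: $x\in\pO$.} By Lemma \ref{normal}, $DP$ is a bounded multiple of $\nu$. So is $(X-B)\nu=DP-(\beta\cdot\nu)\nu$. Thus $\nu$ and $\xi$ are eigenvectors of $X-B$ with different eigenvalues, and $\xi$ is tangential. Differentiating $P=0$ twice along a geodesic of $\pO$ with velocity $\xi$ gives $P_{\xi\xi}=O(1)$. In other words,
\[
u_{\xi\xi\nu}=\vp_zu_{\xi\xi}-2X\xi\cdot D\nu\,\xi+O(1)\le\tfrac12c_\vp\Lambda+C,
\]
where we used \eqref{eigen} and $D\nu\ge0$. Since $V_{\xi\xi}$ is maximal at $x$,
\[
0\le\partial_\nu V_{\xi\xi}\le(\tfrac12c_\vp+C\eta)\Lambda+C.
\]
This bounds $\Lambda$ if $\eta$ is small.

\emph{Case 2: $x\in\Omega$.} For any vectors $\sigma,e$, the function $s\mapsto V(x+s\sigma,t)(\xi+se,\xi+se)$ is maximal at $s=0$. Hence
\[
\partial_\sigma^2V_{\xi\xi}+4(\partial_\sigma V)\xi\cdot e-4\Lambda|e|^2\le0.
\]
Choose $e=(\partial_\sigma V)\xi/(2\Lambda)$ and sum over the columns $\sigma$ of $a^{1/2}$. As $DV_{\xi\xi}=0$ and $\partial_tV_{\xi\xi}\ge0$, we find
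\begin{equation}\label{third}
LV_{\xi\xi}\ge\frac1\Lambda\sum_k|DV_{\xi k}|_a^2.
\end{equation}
Put $\Theta^2=\sum_k|Du_{\xi k}|_a^2$. We have $Du_{\xi k}=DV_{\xi k}+DB_{\xi k}-\Lambda\xi_kD\rho$, so \eqref{B} and \eqref{third} imply
\begin{equation}\label{lower}
\frac{\Theta^2}{3\Lambda}\le Lu_{\xi\xi}+C(E^2+\cT)+\Lambda\big(L\rho+|D\rho|_a^2\big).
\end{equation}

To bound $Lu_{\xi\xi}$ from above, insert $(Y,q)=(D^2u,Du)(x+s\xi,t)$ in \eqref{key}. Equality holds at $s=0$, so we may compare the second derivatives in $s$ there. Write $v'=dv/ds=O(\Lambda)$. Using \eqref{Gq}, we get
\begin{align*}
\partial_\xi^2\big[G(D^2u,Du)\big]&-a:D^2u_{\xi\xi}-G_q\cdot Du_{\xi\xi}\\
&\le4\langle X\xi,\,D^2u_\xi\,v+Xv'\rangle_a+2|X\xi|_a^2\;v\cdot Xv\\
&\le CE\Theta+C\Lambda E^2.
\end{align*}
For the forcing term, \eqref{eigen} and $D^2w(p)\ge cI$ give
\[
\partial_\xi^2(w\Phi)-\Phi\,Dw(p)\cdot Du_{\xi\xi}=\Phi\,D^2w(p)(X\xi,X\xi)+O(\Lambda)\ge c\Lambda^2.
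\]
By \eqref{eq} and Young's inequality,
\[
Lu_{\xi\xi}\le\frac{\Theta^2}{3\Lambda}+C\Lambda E^2-c\Lambda^2.
\]
Insert this in \eqref{lower}, divide by $\Lambda$, and apply Lemma \ref{weight}:
\[
c\Lambda\le C_\eta+(C-\eta^{-1})E^2+(C/\Lambda-\eta)\cT.
\]
Fix $\eta$ small enough for Case 1 and with $\eta^{-1}\ge C$. Then $\Lambda\le\max\{C/\eta,\,C_\eta/c\}$.
\end{proof}

\section{Convergence to a stationary solution}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{hessian} and Lemma \ref{c1}, $D^2u$ is bounded and $G(D^2u,Du)\ge c$. Since $f$ vanishes on $\partial\Gamma_n^+$, it follows that
\[
cI\le D^2u\le CI\quad\text{on }\bO\times[0,T).
\]
So Remark \ref{standard}(b) applies to \eqref{eq}, and each derivative of $u$ is bounded on $\bO\times[t_0,T)$ for $t_0>0$. If $T$ were finite, $u$ would extend smoothly to $t=T$, with positive definite Hessian and with the boundary condition intact. Remark \ref{standard}(a) would then continue it beyond $T$. Hence $T=\infty$.

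The function $u$ is bounded and nondecreasing in $t$, so it has a pointwise limit $u^\infty$. By the derivative bounds and the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty(\bO)$. Thus $u^\infty$ satisfies the boundary condition, and $\dot u$ converges to the right side of \eqref{eq} evaluated at $u^\infty$. This limit must vanish because $u$ is bounded. That proves \eqref{stat}.
\end{proof}

\end{document}
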